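\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Orb}{\mathbb O}
\newcommand{\Str}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Cat}{\mathcal C}
\newcommand{\Y}{\mathcal Y}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\mathcal{E}nd}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\HC}{\operatorname{HC}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\soc}{\operatorname{soc}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\Trd}{\operatorname{Trd}}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
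\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}
\title[Noncommutative resolutions of symplectic singularities]{Noncommutative crepant resolutions of symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We show that a symplectic singularity need not have a noncommutative crepant resolution. The closure of the minimal nilpotent orbit in a simple Lie algebra has one exactly when the Lie algebra is not of type $D$ or $E$. As an application, a slice in a simply laced affine Grassmannian has a noncommutative crepant resolution if and only if it has a symplectic resolution.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting}
This paper is about the existence of noncommutative crepant resolutions (NCCR) for symplectic singularities in the sense of Beauville, \cite{Be}. The following notion is due to Van den Bergh, \cite{V1}, \cite{V2}.

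\begin{defi}
Let $S$ be a normal Gorenstein domain. A {\it twisted NCCR} of $S$ is a nonzero finite $S$-algebra $\Lambda$ that has finite global dimension, is a maximal Cohen-Macaulay (MCM) $S$-module, and is Azumaya in codimension $1$. It is an {\it NCCR} if, in addition, $\Lambda=\End_S(M)$ for a reflexive $S$-module $M$.
\end{defi}

There are two general sources of NCCR's of symplectic singularities. A symplectic resolution gives one, \'etale locally, by a theorem of Kaledin, \cite{Ka}. A quotient $V/\Gamma$ with $\Gamma\subset\operatorname{Sp}(V)$ finite has the NCCR $\C[V]\#\Gamma$, although it seldom has a symplectic resolution. This leads to the question of whether every symplectic singularity has an NCCR, at least locally and at least a twisted one.

Gorenstein rational singularities without an NCCR are known among threefolds, \cite{V1}, and among isolated hypersurface singularities, \cite{Da}. Those arguments do not apply to symplectic singularities, and we are not aware of any previous symplectic example. We answer the question in the negative and solve the existence problem for two classes of singularities.

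Section \ref{S_rig} contains rigidity properties of NCCR's. Section \ref{S_HC} deals with Harish-Chandra bimodules over the quotient of an enveloping algebra by the Joseph ideal. In Section \ref{S_min} we combine the two to prove the theorems of Subsection \ref{SS_min}. The results of Subsection \ref{SS_appl} are proved in Section \ref{S_appl}.

\subsection{Minimal orbits}\label{SS_min}
Let $\g$ be a simple complex Lie algebra and $G$ the corresponding simply connected group. Let $\Orb\subset\g^*$ be the minimal nilpotent orbit and $X:=\Orb\cup\{0\}$ its closure. This is an isolated symplectic singularity of dimension $2m$, where $m+1$ is the dual Coxeter number. Put $R:=\C[X]$ and let $R^\wedge$ be the completion of $R$ at $0$. Below, ``type $D$ or $E$'' means $D_n$ with $n\geqslant 4$, $E_6$, $E_7$ or $E_8$.

\begin{Thm}\label{Thm:main}
\begin{enumerate}
\item If $\g$ is of type $D$ or $E$, then $R^\wedge$, and hence $R$, has no twisted NCCR.
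\item In all other types $R$ has an NCCR.
\end{enumerate}
\end{Thm}

Assertion (1) comes from a quantitative statement. In types $D$ and $E$, let $d$ be the largest distance from the branch vertex to another vertex of the Dynkin diagram. Thus $d=n-3,2,3,4$ and $\dim X=4n-6,22,34,58$ for $D_n,E_6,E_7,E_8$, respectively.

\begin{Thm}\label{Thm:depth}
Let $\g$ be of type $D$ or $E$. Let $M$ be a nonzero reflexive $R^\wedge$-module that is locally free on the punctured spectrum. If $\End(M)$ has finite global dimension, then $\depth\End(M)\leqslant 2d+3$.
\end{Thm}

The idea of the proof is as follows. If the depth is larger, then $M$ quantizes to a Harish-Chandra bimodule $N$ over the Joseph quotient $A$ of $U(\g)$, and $N$ has no self-extensions in degrees $1,\ldots,2d+2$. A computation on the Dynkin diagram, which uses the branch vertex, shows that such an $N$ is projective. So a quantization of $\End(M)$ is Morita equivalent to $A$, and $A$ has infinite global dimension.

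Let us compare Theorem \ref{Thm:main} with earlier work. In type $A$, assertion (2) is in \cite{Ha}, and in type $C$ we have $X=\C^{2n}/\{\pm1\}$. The projectivization of $X$ is known to have a full rectangular Lefschetz collection in types $B$, $G_2$, $F_4$, see \cite{Ku}, \cite{KS}, \cite{Sm}. We do not use these collections: our proof of (2) is uniform and follows the reduction to positive characteristic of Bezrukavnikov and Kaledin, \cite{BK}, \cite{Ka}. In types $D$ and $E$ no such collection exists, because $m$ does not divide the number of roots, compare with \cite{KS}. This alone does not exclude an NCCR, since a graded NCCR may have elements of negative degree. Finally, De Deyn, \cite{DD}, asked whether the existence of an NCCR forces the stringy $E$-function to be a polynomial. Theorem \ref{Thm:main} agrees with this: the stringy Euler number of $X$ is the number of long roots divided by $m$, and it is an integer exactly outside types $D$ and $E$.

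\subsection{Applications}\label{SS_appl}
A point $y$ of a variety $Y$ will be called a {\it $DE$-point} if
$$\Str^\wedge_{Y,y}[[s_1,\ldots,s_a]]\cong R^\wedge[[t_1,\ldots,t_b]]$$
for some $a,b$ and some $\g$ of type $D$ or $E$. Such a point obstructs NCCR's even when it only appears on a partial resolution.

\begin{Thm}\label{Thm:term}
\begin{enumerate}
\item If $y\in Y$ is a $DE$-point, then $\Str^\wedge_{Y,y}$ has no twisted NCCR.
\item Let $Y$ be a conical symplectic singularity with vertex $0$. If a $\mathbb Q$-factorial terminalization of $Y$ has a $DE$-point, then neither $\Str^\wedge_{Y,0}$ nor $\C[Y]$ has an NCCR.
\end{enumerate}
\end{Thm}

For dominant coweights $\mu\leqslant\lambda$ of a semisimple group, let $\operatorname{Gr}^{\overline\lambda}_\mu$ be the transversal slice to the orbit $\operatorname{Gr}^\mu$ in the Schubert variety $\operatorname{Gr}^{\overline\lambda}$ of the affine Grassmannian. It is a conical symplectic singularity. The pairs $\lambda,\mu$ for which it has a symplectic resolution were determined in \cite{KWWY}.

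\begin{Thm}\label{Thm:Gr}
Suppose that the group is simply laced. Then $\C[\operatorname{Gr}^{\overline\lambda}_\mu]$ has an NCCR if and only if $\operatorname{Gr}^{\overline\lambda}_\mu$ has a projective symplectic resolution.
\end{Thm}

We do not decide the existence of NCCR's for arbitrary nilpotent orbits.

\subsection{Conventions and notation}
We work over $\C$, except in Subsection \ref{SS_exist}. A module over a commutative ring and the associated sheaf are denoted by the same letter. The {\it graded limit} of an inverse system of graded spaces is the direct sum of the limits of the homogeneous components. We also use the following notation.

\medskip
\begin{tabular}{ll}
$\rho,\ \omega_i$ & the half-sum of the positive roots, the fundamental weights.\\
$\Delta(\mu),\ L(\mu)$ & the Verma and the simple module with highest weight $\mu-\rho$.\\
$T_\mu^\nu,\ \theta_s$ & translation and wall-crossing functors.\\
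$\Omega K$ & the kernel of a projective cover of $K$.\\
$\Trd$ & the reduced trace.
\end{tabular}

\section{Rigidity}\label{S_rig}
\subsection{Content of the section}
Subsection \ref{SS_orders} lists standard facts on orders. In Subsection \ref{SS_der} we lift derivations of the center to an NCCR. This allows us to remove smooth factors and Brauer twists, and to pass from a completion to a graded equivariant module. Subsection \ref{SS_def} treats deformations of vector bundles.

\subsection{Orders}\label{SS_orders}
Let $S$ be a normal Gorenstein domain and $\Lambda$ a finite $S$-algebra.

\begin{itemize}
\item[(O1)] If $S$ is local, the global dimension of $\Lambda$ is the projective dimension of $\Lambda/\rad\Lambda$. Consequently, (twisted) NCCR's are preserved by localization, completion, local \'etale extensions and, in characteristic $0$, extension of the coefficient field of a complete local ring. Also, $\Lambda$ has finite global dimension if and only if $\Lambda[[t]]$ does, \cite{MR}, 7.5.3.

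\item[(O2)] Let $\Lambda$ be MCM and Azumaya in codimension $1$. On the regular locus it is locally free, and hence Azumaya, because the determinant of $\Lambda\otimes\Lambda^{op}\to\sEnd(\Lambda)$ can only vanish on a divisor. If $\Lambda$ is split at the generic point, then $\Lambda=\End(M)$ with $M$ reflexive, and any such $M$ is locally free on the regular locus, \cite{AG}, Section 4.

\item[(O3)] If a module $F$ has depth at least $k$ along a closed subset with complement $U$, then $H^i(U,F)=0$ for $1\leqslant i\leqslant k-2$.

\item[(O4)] Let $S$ be nonnegatively graded with $S_0=\C$, and let $\Lambda$ be $\Z$-graded. Then $\Lambda$ is MCM, is Azumaya in codimension $1$, or has finite global dimension if and only if its completion at the vertex has the same property.
\end{itemize}

For the last claim in (O4), note that the graded global dimension of $\Lambda$ and the global dimension of its completion are both computed on the graded simple modules. The ungraded global dimension exceeds the graded one by at most $1$.

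\subsection{Derivations}\label{SS_der}
\begin{Lem}\label{Lem:lift}
Let $U\subset\Spec S$ be the regular locus and $\xi$ a derivation of $S$.
\begin{enumerate}
\item Let $M$ be reflexive and locally free on $U$, with $H^1(U,\sEnd M)=0$. Then $\xi$ lifts to $M$: there is a linear operator $D$ on $M$ with $D(fv)=\xi(f)v+fD(v)$.
\item Let $\Lambda$ be MCM and Azumaya in codimension $1$, and let the singular locus have codimension at least $3$. Then $\xi$ extends to a derivation of $\Lambda$.
\end{enumerate}
\end{Lem}
\begin{proof}
Lifts exist locally on $U$. They form a torsor under $\sEnd M$ in case (1), and under the sheaf $\Lambda/\Str$ of inner derivations in case (2). The reduced trace makes $\Lambda/\Str$ a direct summand of $\Lambda$, so $H^1(U,\Lambda/\Str)=0$ by (O3). Thus there is a lift over $U$. It acts on $\Gamma(U,M)=M$, respectively on $\Gamma(U,\Lambda)=\Lambda$.
\end{proof}

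The next lemma is the argument of \cite{KMV}, Proposition 6.1.

\begin{Lem}\label{Lem:grade}
Let $S$ be finitely generated and nonnegatively graded with $S_0=\C$. Let $M'$ be a finitely generated module over the completion $S^\wedge$, and let $D$ be a lift of the Euler derivation to $M'$. The sum $M$ of the generalized eigenspaces of $D$ is a finitely generated $\C$-graded $S$-module with completion $M'$. It also admits a $\Z$-grading. If $M'$ is an algebra and $D$ is a derivation, then $M$ is a $\C$-graded subalgebra.
\end{Lem}
\begin{proof}
The operator $D$ preserves the filtration by the submodules $S_{\geqslant k}M'$, which have finite codimension. The real parts of its eigenvalues on the successive quotients tend to infinity. So each generalized eigenspace $M_a$ is finite dimensional and $M'=\prod_aM_a$. We have $S_iM_a\subset M_{a+i}$, and $M$ is finitely generated by the Nakayama lemma. To get a $\Z$-grading, shift the degrees separately in each coset of $\Z$. The last claim is the Leibniz rule.
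\end{proof}

Until the end of this subsection $\g$ is of type $D$ or $E$.

\begin{Prop}\label{Prop:equiv}
\begin{enumerate}
\item Let $M'$ be a reflexive $R^\wedge$-module, locally free on the punctured spectrum, with $\depth\End(M')\geqslant3$. Then $M'$ is the completion of a $G\times\C^\times$-equivariant $R$-module.
\item Any twisted NCCR of $R^\wedge$ is an NCCR.
\end{enumerate}
\end{Prop}
\begin{proof}
(1): By (O3) and Lemmas \ref{Lem:lift}, \ref{Lem:grade}, $M'$ is the completion of a graded module $M$. This module is reflexive and locally free on $\Orb$, and $H^1(\Orb,\sEnd M)=0$. So each $x\in\g$ lifts to $M$. The degree $0$ component of a lift is again a lift. The pairs consisting of $x\in\g$ and a lift of degree $0$ form a finite dimensional Lie algebra that surjects onto $\g$. By the Levi theorem the surjection splits. The resulting action of $\g$ preserves the finite dimensional components of $M$ and so integrates to $G$.

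(2): The same argument, with assertion (2) of Lemma \ref{Lem:lift}, shows that a twisted NCCR is the completion of a $G$-equivariant $\C$-graded algebra $\Lambda$. Its restriction to $\Orb=G/H$ is an equivariant Azumaya algebra, and so is given by a homomorphism $H\to\operatorname{PGL}_r$. In types $D$ and $E$ the highest root is a fundamental weight. Hence $H$ is the derived subgroup of a parabolic subgroup of $G$, and so is connected and simply connected. The homomorphism therefore lifts to $\operatorname{SL}_r$, so $\Lambda$ is generically split. Now apply (O2).
\end{proof}

\begin{Prop}\label{Prop:smooth}
If $R^\wedge[[t_1,\ldots,t_b]]$ has a twisted NCCR, then so does $R^\wedge$.
\end{Prop}
\begin{proof}
Let $\Lambda$ be a twisted NCCR and $t:=t_b$. By Lemma \ref{Lem:lift}, $\partial/\partial t$ extends to a derivation $\partial$ of $\Lambda$. The map $a\mapsto\sum_j(-t)^j\partial^j(a)/j!$ identifies $\Lambda/t\Lambda$ with $\ker\partial$, and $\Lambda\cong(\Lambda/t\Lambda)[[t]]$. By (O1), $\Lambda/t\Lambda$ has finite global dimension. It is MCM, and it is Azumaya on the regular locus by (O2). We conclude by induction on $b$.
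\end{proof}

\subsection{Deformations of vector bundles}\label{SS_def}
Let a reductive group $K$ act on a variety $U$. Let $\A_k$, $k\geqslant1$, be compatible $K$-equivariant flat deformations of $\Str_U$ over $\C[\hbar]/(\hbar^k)$, where $K$ rescales $\hbar$ by a character. The sheaves $\A_k$ need not be commutative.

\begin{Lem}\label{Lem:def}
Let $M$ be a $K$-equivariant vector bundle on $U$ with $H^i(U,\sEnd M)=0$ for $i=1,2$. Then $M$ lifts to a compatible system of $K$-equivariant locally free right $\A_k$-modules $\M_k$.
\end{Lem}
\begin{proof}
Suppose $\M_k$ is constructed. Since $H^2=0$, there is a lift $\M_{k+1}$. Since $H^1=0$, it is unique up to isomorphism, and this remains true after extending scalars to $\C[K]$. So the isomorphism on $K\times U$ that defines the action on $\M_k$ lifts to $\M_{k+1}$. Its failure to be an action is a regular $2$-cocycle of $K$ with values in the rational module $\hbar^kH^0(U,\sEnd M)$. As $K$ is reductive, this cocycle is a coboundary, and we can correct the lift.
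\end{proof}

\section{Harish-Chandra bimodules}\label{S_HC}
\subsection{Content of the section}
In this section $\g$ is not of type $A$. Subsection \ref{SS_Joseph} recalls the Joseph quotient $A$ and its Harish-Chandra bimodules. In Subsections \ref{SS_block} and \ref{SS_ext} we treat types $D$ and $E$. The main result there is Theorem \ref{Thm:rigid}. In Subsection \ref{SS_reg} we show that $A$ is homologically smooth in the remaining types.

\subsection{The Joseph quotient}\label{SS_Joseph}
There is a unique completely prime primitive ideal $J\subset U(\g)$ with associated variety $X$, \cite{Jo}, \cite{GS}. The algebra $A:=U(\g)/J$ is simple, and $\gr A=R$, \cite{Ga}. We have $J=\operatorname{Ann}L(\lambda)$ for the following weight $\lambda$, see \cite{Jo}.
\begin{itemize}
\item In types $D$ and $E$, $\lambda=\rho-\omega_t$, where $t$ is the branch vertex.
\item In types $B,C,F,G$, all coefficients of $\lambda$ in the basis $(\omega_i)$ belong to $\{1,\frac12,\frac13\}$. In particular, $\lambda$ is regular.
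\end{itemize}

Let $\HC(A)$ be the category of finitely generated right $A$-modules with a compatible rational $G$-action. Equivalently, these are the Harish-Chandra $U(\g)$-bimodules annihilated by $J$ on the right. For a finite dimensional $G$-module $V$ the object $V\otimes A$ is projective, and every object is a quotient of one of these. Hence
\begin{equation}\label{eq:ext}
\Ext^i_{\HC(A)}(N,N')=\Ext^i_A(N,N')^G.
\end{equation}
Projective functors, applied to the left action of $U(\g)$, are summands of the functors $V\otimes\bullet$. So they act on $\HC(A)$, are exact and preserve projective objects.

For a module $L$ in the category $\Str$ with weights congruent to $\lambda$ modulo the weight lattice, let $\Phi(L)$ be the bimodule of $\g$-finite linear maps $\Delta(\lambda)\to L$. We need the following results of Bernstein and Gelfand, \cite{BG}, Sections 3 and 5, see also \cite{Ja}, Chapter 6.

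\begin{itemize}
\item[(BG1)] The functor $\Phi$ is exact and commutes with projective functors. We have $\Phi(\Delta(\lambda))=U(\g)/\operatorname{Ann}\Delta(\lambda)$.
\item[(BG2)] If $\langle\mu,\alpha^\vee\rangle>0$ for a positive root $\alpha$ orthogonal to $\lambda$, then $\Phi(L(\mu))=0$. The other $\Phi(L(\mu))$ are simple and pairwise non-isomorphic.
\item[(BG3)] A projective functor on modules with a given generalized central character is determined by its value on a dominant Verma module. Direct summands of the functor correspond to direct summands of this value.
\end{itemize}
By (BG1) and (BG2), $\Phi(L(\lambda))=A$, and all objects of $\HC(A)$ have finite length.

\subsection{The principal block in types $D$ and $E$}\label{SS_block}
Let $\g$ be of type $D$ or $E$. We identify vertices of the Dynkin diagram with simple reflections and write $r\sim s$ for adjacent vertices. Let $\Cat$ be the direct summand of $\HC(A)$ formed by the bimodules whose left generalized central character is that of the trivial module.

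The next proposition describes $\Cat$ as the module category of a zigzag algebra in the sense of \cite{HK}. It is a version of the categories attached to cells in \cite{MS}.

\begin{Prop}\label{Prop:block}
The simple objects $S_s$ of $\Cat$ are indexed by the vertices of the Dynkin diagram. The projective cover $P_s$ of $S_s$ is injective, and
$$\soc P_s=S_s,\qquad \rad P_s/\soc P_s=\bigoplus_{r\sim s}S_r.$$
\end{Prop}
\begin{proof}
{\it Step 1.} Let $x_s=t\cdots s$ be the product of the simple reflections along the path from $t$ to $s$. These elements form the Kazhdan-Lusztig right cell of $t$, and the only cell below it is $\{1\}$, \cite{Lu}, Proposition 3.8. The only right descent of $x_s$ is $s$. Hence $\theta_rL(x_s\rho)=0$ for $r\neq s$, and Kazhdan-Lusztig theory gives
$$[\theta_sL(x_s\rho)]=2[L(x_s\rho)]+\sum_{r\sim s}[L(x_r\rho)]+\delta_{st}[L(\rho)].$$
Set $S_s:=\Phi(L(x_s\rho))$ and $P_s:=\theta_sS_s$. Since $tx_s<x_s$, (BG2) shows that the $S_s$ are simple and distinct, while $\Phi(L(\rho))=0$. So
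\begin{equation}\label{eq:class}
\theta_rS_s=0\ \ (r\neq s),\qquad [P_s]=2[S_s]+\sum_{r\sim s}[S_r].
\end{equation}

{\it Step 2.} We have $T_\rho^\lambda L(t\rho)=L(\lambda)$. Therefore $P_t=T_\lambda^\rho A$, which is a projective object of $\Cat$. By (\ref{eq:class}) and the relation $\theta_s^2=\theta_s^{\oplus2}$, the object $\theta_rP_s$ is $P_r$ if $r\sim s$, is $P_r^{\oplus2}$ if $r=s$, and is $0$ otherwise. The diagram is connected, so all $P_s$ are projective objects of $\Cat$.

By (BG3), a projective functor $F$ from the central character of $\lambda$ to that of $\rho$ is a summand of $(FT_\rho^\lambda)T_\lambda^\rho$. Moreover, $FT_\rho^\lambda$ is a summand of a sum of products of wall-crossing functors. So the component of $V\otimes A$ in $\Cat$ is a summand of a sum of the $P_s$. Thus the $P_s$ generate $\Cat$, and the $S_s$ are all the simple objects.

{\it Step 3.} The functor $\theta_s$ is self-adjoint, so $\Hom(P_s,S_r)=\Hom(S_r,P_s)=0$ for $r\neq s$. Let $T$ be the translation to the wall of $s$. The object $TS_s$ is nonzero and is the image of a simple module under $\Phi$, so it is simple. Hence $\Hom(P_s,S_s)$ and $\Hom(S_s,P_s)$ are both $\End(TS_s)=\C$. So $P_s$ has simple top and simple socle $S_s$.

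The multiplicities in (\ref{eq:class}) are symmetric in $r$ and $s$. So the injective hull of $S_s$ has the same length as $P_s$ and equals $P_s$. Finally, two neighbors of $s$ are never adjacent. By (\ref{eq:class}) there are no extensions between the corresponding simple objects, so $\rad P_s/\soc P_s$ is semisimple.
\end{proof}

\begin{Cor}\label{Cor:inf}
In types $D$ and $E$ the algebra $A$ has infinite global dimension.
\end{Cor}
\begin{proof}
Projective objects of $\Cat$ are injective, so the non-projective object $S_t$ has infinite projective dimension. Now use (\ref{eq:ext}).
\end{proof}

\subsection{Self-extensions}\label{SS_ext}
We keep the assumptions of the previous subsection. The recursion for syzygies in the next proof is well known, compare with \cite{BBK}.

\begin{Prop}\label{Prop:self}
If $K\in\Cat$ is not projective, then $\Ext^i_{\Cat}(K,K)\neq0$ for some $i$ with $1\leqslant i\leqslant2d+2$.
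\end{Prop}
\begin{proof}
We may assume that $K$ is indecomposable. Since projectives and injectives coincide, all $\Omega^jK$ are indecomposable and non-projective. They have the same self-extensions in positive degrees.

{\it Step 1.} We have $\rad^2K=0$. Otherwise some map $P_s\to K$ would be nonzero on the socle, hence injective, hence split.

Let $a,b$ be the multiplicity vectors of $K/\rad K$ and $\rad K$, and let $C$ be the adjacency matrix of the diagram. If $P\to K$ is a projective cover, then $\soc P\subset\Omega K\subset\rad P$. The multiplicity vectors of $\soc P$ and $\Omega K/\soc P$ are $a$ and $Ca-b$. So $\Omega K$ is simple exactly when $Ca-b=0$. If it is not simple, then it is indecomposable of Loewy length $2$, and its radical equals its socle $\soc P$. In this case passing from $K$ to $\Omega K$ replaces $(a,b)$ with $(Ca-b,a)$.

{\it Step 2.} We claim that some $\Omega^jK$ is simple. Otherwise the vectors $a_j$ of the tops of the $\Omega^jK$ satisfy $a_{j+1}=Ca_j-a_{j-1}$ for all $j\geqslant1$. The matrix $C$ has an eigenvector with positive entries and eigenvalue $c<2$. Pairing with it, we get positive numbers $y_j$ such that
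$$y_{j+1}-2y_j+y_{j-1}=(c-2)y_j.$$
An infinite positive concave sequence is nondecreasing. So the right hand side is at most $(c-2)y_0<0$, and $y_j$ eventually becomes negative. This is a contradiction.

{\it Step 3.} It remains to consider $K=S_s$. Let $(e_r)$ be the standard basis, and put $a_{-1}=0$, $a_0=e_s$, $a_{j+1}=Ca_j-a_{j-1}$. By Step 1, if $a_1,\ldots,a_i$ are nonzero, then $\dim\Ext^i(S_s,S_s)$ is the coordinate $a_i(s)$.

If $s$ has at least two neighbors, then $a_2(s)>0$ and we are done. Otherwise let $s=s_0,s_1,\ldots,s_l=t$ be the path from $s$ to $t$, so that $1\leqslant l\leqslant d$. Let $u,v$ be the other two neighbors of $t$. Then
$$a_j=e_{s_j}\ \ (0\leqslant j\leqslant l),\qquad a_{l+1}=e_u+e_v.$$
Next, $a_{l+2}(t)=2-1=1$, and $a_{l+2}$ vanishes at $s_0,\ldots,s_{l-1}$. By induction on $j\leqslant l$, the vector $a_{l+2+j}$ equals $1$ at $s_{l-j}$ and vanishes at $s_i$ for $i<l-j$. In particular, $\Ext^{2l+2}(S_s,S_s)\neq0$.
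\end{proof}

\begin{Thm}\label{Thm:rigid}
Let $N\in\HC(A)$ satisfy $\Ext^i_A(N,N)=0$ for $1\leqslant i\leqslant2d+2$. Then $N$ is a projective $A$-module.
\end{Thm}
\begin{proof}
Passing to a summand, we may assume that $N$ has a left generalized central character. It is given by a dominant integral weight $\mu$. As an $A$-module, $K:=T_\mu^\rho N$ is a summand of a sum of copies of $N$. So $K$ is projective by (\ref{eq:ext}) and Proposition \ref{Prop:self}. Hence $T_\rho^\mu K$ is projective. By (BG3), it is a sum of a positive number of copies of $N$.
\end{proof}

\begin{Rem}
For an end vertex of the diagram $A_n$, the recursion gives no self-extensions in degrees $1,\ldots,2n-2$. This is why the argument does not contradict the existence of NCCR's in type $A$.
\end{Rem}

\subsection{The remaining types}\label{SS_reg}
The global dimension of minimal primitive quotients was studied by means of Harish-Chandra bimodules in \cite{JS}. For $A$ we need the following.

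\begin{Prop}\label{Prop:hsmooth}
Let $\g$ be of type $B,C,F$ or $G$. Then $A$ has a finite resolution by finitely generated projective $A\otimes A^{op}$-modules.
\end{Prop}
\begin{proof}
{\it Step 1.} We show that $V\otimes A$ is semisimple in $\HC(A)$. Recall that $\lambda$ is regular and dominant. Let $F$ be an indecomposable projective functor, so that $F\Delta(\lambda)$ is the projective cover of some $L(\nu)$.

If $\nu$ is dominant, then $F=T_\lambda^\nu$, and $FL(\lambda)$ is simple or zero. Otherwise $F\Delta(\lambda)$ is a summand of a translate of $\theta_{s_k}\cdots\theta_{s_1}\Delta(\lambda)$, where $k\geqslant1$ and the $s_i$ are simple reflections of the integral Weyl group. Since $\theta_{s_1}L(\lambda)=0$, (BG3) gives $FL(\lambda)=0$. So $V\otimes L(\lambda)$ is semisimple, and we apply $\Phi$.

{\it Step 2.} The antipode preserves $J$, so $A^{op}\cong A$. Put $B:=A\otimes A$ and $K:=G\times G$. The tensor product over $\C$ of two simple objects of $\HC(A)$ is a simple $K$-equivariant $B$-module, because their endomorphisms are scalars. By Step 1, every finitely generated $K$-equivariant $B$-module is therefore a summand of a free module. Hence every $B$-module with a compatible rational $K$-action is flat.

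Let $Q$ be any right $B$-module. Make $\C[K]\otimes Q$ into a $B$-module by $(\varphi b)(g)=\varphi(g)\,g(b)$. This module is equivariant for right translations, and hence flat. The action of $B$ commutes with that of $\C[K]$, and the fiber at $1\in K$ is $Q$. Tensoring with a finite projective resolution of the residue field of $\C[K]$ at $1$, we get a finite flat resolution of $Q$. Since $B$ is noetherian, the case $Q=A$ proves the proposition.
\end{proof}

\section{Minimal orbits}\label{S_min}
\subsection{Content of the section}
In Subsection \ref{SS_quant} we quantize vector bundles on $\Orb$. In Subsection \ref{SS_non} we prove Theorem \ref{Thm:depth} and assertion (1) of Theorem \ref{Thm:main}. Assertion (2) is proved in Subsection \ref{SS_exist}.

\subsection{Quantization}\label{SS_quant}
Let $A_\hbar$ be the Rees algebra of $A$. Call a graded $\C[\hbar]$-module $C$ {\it admissible} if $\hbar$ acts injectively and $C$ is the graded limit of the modules $C/\hbar^kC$.

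\begin{Lem}\label{Lem:compl}
Let $B$ be $\C[\hbar]$ or $A_\hbar$, and let $C$ be a complex of graded right $B$-modules with admissible terms. There is an exact sequence
\begin{equation}\label{eq:seq}
0\to H^i(C)/\hbar H^i(C)\to H^i(C/\hbar C)\to\ker\big(\hbar|_{H^{i+1}(C)}\big)\to0.
\end{equation}
If $H^i(C/\hbar C)$ is finitely generated over $B$, or is zero, then so is $H^i(C)$.
\end{Lem}
\begin{proof}
The sequence comes from $0\to C\xrightarrow{\hbar}C\to C/\hbar C\to0$. Choose finitely many homogeneous cocycles $z_j$ that generate its first term. Any homogeneous cocycle can be written as $\sum z_jb_j+dw+\hbar z'$, where $z'$ is again a cocycle. Iterating and using completeness, we see that the $z_j$ generate $H^i(C)$.
\end{proof}

\begin{Prop}\label{Prop:quant}
Let $M$ be a nonzero $G\times\C^\times$-equivariant reflexive $R$-module and $\Lambda:=\End(M)$. Suppose that $H^i(\Orb,\sEnd M)=0$ for $1\leqslant i\leqslant l$, where $2\leqslant l\leqslant2m-2$. Then there is a nonzero $N\in\HC(A)$ with the following properties.
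\begin{enumerate}
\item $\Ext^i_A(N,N)=0$ for $1\leqslant i\leqslant l$.
\item $\End_A(N)$ has an exhaustive filtration, bounded below, with associated graded algebra $\Lambda$.
\end{enumerate}
\end{Prop}
\begin{proof}
{\it Step 1.} The Ore localizations of $A_\hbar/(\hbar^k)$ form a sheaf of algebras $\A_k$ on $X$, compare with \cite{Lo}, Subsection 2.4. By Lemma \ref{Lem:def}, the vector bundle $M|_\Orb$ lifts to $G\times\C^\times$-equivariant locally free right $\A_k|_\Orb$-modules $\M_k$.

Cover $\Orb$ by finitely many principal open subsets $X_f$ with $f$ homogeneous. Let $C$ and $E$ be the graded limits of the \v{C}ech complexes of $\M_k$ and of $\sEnd_{\A_k}(\M_k)$. Their terms are admissible. Modulo $\hbar$ they are the \v{C}ech complexes of $M$ and $\sEnd M$.

By Lemma \ref{Lem:compl}, $H^i(E)=0$ for $1\leqslant i\leqslant l$. By (\ref{eq:seq}), the algebra $\Lambda_\hbar:=H^0(E)$ satisfies $\Lambda_\hbar/\hbar\Lambda_\hbar=\Lambda$. Its grading is bounded below, because that of $\Lambda$ is.

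{\it Step 2.} Set $N_\hbar:=H^0(C)$. By Lemma \ref{Lem:compl} it is a finitely generated $A_\hbar$-module. It is $G$-equivariant, being the graded limit of the modules $\Gamma(\Orb,\M_k)$. So $N:=N_\hbar/(\hbar-1)N_\hbar$ lies in $\HC(A)$.

Let $1\leqslant i\leqslant2m-2$. By local duality, $H^i(\Orb,M)$ is dual to $\Ext_R^{2m-1-i}(M,R)$ and so is finite dimensional. Thus $H^i(C)$ is finitely generated over $\C[\hbar]$. This has two consequences. First, by (\ref{eq:seq}), the module $N_0:=N_\hbar/\hbar N_\hbar$ has finite codimension in $M$. In particular, $N\neq0$. Second, $H^i(C)/(\hbar-1)H^i(C)$ is a finite dimensional $A$-module. It is zero, because $A$ is simple and infinite dimensional.

Specialization at $\hbar=1$ is exact on graded modules. So the complex $C_1:=C/(\hbar-1)C$ satisfies
\begin{equation}\label{eq:C1}
H^0(C_1)=N,\qquad H^i(C_1)=0\quad(1\leqslant i\leqslant2m-2).
\end{equation}

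{\it Step 3.} Let $F$ be a resolution of $N_\hbar$ by finitely generated graded free $A_\hbar$-modules. Local endomorphisms can be applied to global sections, which gives a morphism of complexes with admissible terms
$$E\to\Hom_{A_\hbar}(N_\hbar,C)\to\Hom_{A_\hbar}(F,C).$$
It is a quasi-isomorphism modulo $\hbar$. Indeed, $F/\hbar F$ resolves $N_0$, and $(N_0)_f=M_f$ is a projective $R_f$-module whenever $X_f\subset\Orb$. By Lemma \ref{Lem:compl}, applied to the cone, the morphism is itself a quasi-isomorphism. Setting $\hbar=1$ and using (\ref{eq:C1}), we get
$$\Ext^i_A(N,N)\cong H^i(E)/(\hbar-1)H^i(E),\qquad 0\leqslant i\leqslant2m-2.$$
For $i=0$ this is the isomorphism of algebras induced by the action of $\Lambda_\hbar$ on $N_\hbar$. Both assertions now follow from Step 1.
\end{proof}

\subsection{Non-existence}\label{SS_non}
\begin{proof}[Proof of Theorem \ref{Thm:depth}]
Assume that $\End(M)$ has finite global dimension and depth at least $2d+4$. By Proposition \ref{Prop:equiv} we may replace $M$ with a $G\times\C^\times$-equivariant $R$-module. By (O4), $\Lambda=\End(M)$ still has finite global dimension. By (O3), Proposition \ref{Prop:quant} applies with $l=2d+2$. Let $N$ be the resulting object of $\HC(A)$.

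Since $\gr\End_A(N)=\Lambda$, the algebra $\End_A(N)$ has finite global dimension. By Theorem \ref{Thm:rigid}, $N$ is projective. A nonzero projective module over a simple algebra is a generator, so $\End_A(N)$ is Morita equivalent to $A$. This contradicts Corollary \ref{Cor:inf}.
\end{proof}

\begin{proof}[Proof of assertion (1) of Theorem \ref{Thm:main}]
By Proposition \ref{Prop:equiv} and (O2), a twisted NCCR of $R^\wedge$ has the form $\End(M)$ with $M$ as in Theorem \ref{Thm:depth}. Its depth is $\dim X$, which exceeds $2d+3$. This is impossible.
\end{proof}

\subsection{Existence}\label{SS_exist}
\begin{proof}[Proof of assertion (2) of Theorem \ref{Thm:main}]
For type $A$ see \cite{Ha}. Let $\g$ be of type $B,C,F$ or $G$ and of rank at least $2$, so that $\dim X\geqslant4$.

{\it Step 1.} The ideal $J$ is defined over $\mathbb Q$. After inverting finitely many primes, $A$ has a filtered integral form whose associated graded algebra is the standard free form of $R$. The resolution of Proposition \ref{Prop:hsmooth} is also defined and exact over such a form. So, for large $p$ and $k=\overline{\mathbb F}_p$, we get a $G_k$-equivariant quotient $A_k$ of $U(\g_k)$ of finite global dimension, with $\gr A_k=R_k$. Here $R_k$ is the coordinate ring of the cone $X_k$ over a partial flag variety. It is normal and Gorenstein, and it has a graded Frobenius splitting, \cite{MeR}.

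Let $Z$ be the image of the $p$-center in $A_k$. The algebra $A_k$ is a domain and is finite over $Z$. So $\Spec Z$ is an irreducible $G_k$-stable subvariety of dimension $2m$ in the Frobenius twist of $\g_k^*$. Outside type $A$, every nonzero coadjoint orbit other than $\Orb_k$ has dimension greater than $2m$. Hence $\Spec Z$ is the Frobenius twist of $X_k$. We identify $Z$ with $R_k$. For the filtration induced from $A_k$ we have $\gr Z=R_k^p$.

The module $\gr A_k$ is MCM of rank $p^{2m}$ over the Gorenstein ring $\gr Z$. So
\begin{equation}\label{eq:MCM}
\Ext^i_{\gr Z}(\gr A_k,\gr Z)=0\qquad(i>0),
\end{equation}
and $A_k$ is MCM of rank $p^{2m}$ over $Z$. Its fiber at a point of $\Orb_k$ has dimension $p^{2m}$. By Premet's theorem, \cite{Pr}, a simple module over this fiber has dimension at least $p^m$. So the fiber is a matrix algebra, and $A_k$ is Azumaya of degree $p^m$ on $\Orb_k$.

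{\it Step 2.} By (\ref{eq:MCM}), the Frobenius splitting $\gr A_k\to\gr Z$ lifts to a filtered $Z$-linear map $\varphi:A_k\to Z$ with $\varphi(1)=1$. The reduced trace gives a map $A_k\to\Hom_Z(A_k,Z)$ between reflexive modules. It is an isomorphism on $\Orb_k$, and hence everywhere. So $\varphi=\Trd(b\,\cdot)$ for some $b$, and $\Trd(b)=1$.

Let $\Lambda_k$ be the completion of $A_k$ at the vertex $\m\subset Z$. The reduced trace induces a nonzero linear form on $\Lambda_k/\m\Lambda_k$. This form kills commutators. It also kills nilpotent elements, since $\Trd(x^p)=\Trd(x)^p$. So it is nonzero on some idempotent. We lift this idempotent to an idempotent $e\in\Lambda_k$, whose generic rank is then prime to $p$.

The index of the generic fiber of $\Lambda_k$ divides both this rank and $p^m$. So $\Lambda_k$ is generically split. By (O2), $\Lambda_k=\End(M_k)$, where $M_k$ is a vector bundle on the punctured spectrum $U$ of $R_k^\wedge$.

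{\it Step 3.} Let $W$ be the ring of Witt vectors of $k$. By (O3), $H^i(U,\sEnd M_k)=0$ for $i=1,2$. So $M_k$ lifts to compatible vector bundles on the punctured spectra of the rings $R^\wedge_W/(p^j)$, and their endomorphism algebras are flat lifts of $\Lambda_k$. The limit $\Lambda_W$ of these algebras is a finite $R_W^\wedge$-algebra without $p$-torsion, with $\Lambda_W/p\Lambda_W=\Lambda_k$. Hence $\Lambda_W$ is MCM and has finite global dimension.

The non-Azumaya locus of $\Lambda_W$ meets the divisor $p=0$ only at the closed point, and so has dimension at most $1$. The idempotent $e$ lifts to an idempotent of the same rank, and the degree is still $p^m$. So $\Lambda_W$ is generically split, and it is an NCCR of $R_W^\wedge$.

Now localize and complete at the kernel of $R_W^\wedge\to W$, and embed the fraction field of $W$ into $\C$. By (O1) we get an NCCR $\End(M')$ of $R^\wedge$. By Lemmas \ref{Lem:lift} and \ref{Lem:grade}, $M'$ is the completion of a graded $R$-module $M$. By (O4), $\End(M)$ is an NCCR of $R$.
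\end{proof}

\section{Applications}\label{S_appl}
\subsection{Proof of Theorem \ref{Thm:term}}
Assertion (1) follows from (O1), Proposition \ref{Prop:smooth} and Theorem \ref{Thm:main}. To prove (2) we will deform an NCCR of $Y$ to a family on which the $DE$-point becomes visible.

Let $\pi:\widetilde Y\to Y$ be a $\mathbb Q$-factorial terminalization of a conical symplectic singularity. We use the following results of Namikawa, \cite{N1}, \cite{N2}, \cite{N3}.

\begin{itemize}
\item[(N1)] Let $Y^0\subset Y$ be the union of the symplectic leaves of codimension at most $2$. Its complement has codimension at least $4$. \'Etale locally $Y^0$ is the product of $\C^2/\Gamma$, where $\Gamma\subset\operatorname{SL}_2$ is finite, with a smooth variety, and $\pi$ is given by the minimal resolution of $\C^2/\Gamma$.
\item[(N2)] The $\C^\times$-action lifts to $\widetilde Y$. There is a $\C^\times$-equivariant flat deformation $\widetilde\Y\to\Y$ of $\pi$ over $\Spec\C[t]$, with $\Y$ affine and conical and $\deg t>0$. The family $\widetilde\Y$ is \'etale locally trivial along $\widetilde Y$, and $\widetilde\Y\to\Y$ is an isomorphism over $t\neq0$.
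\end{itemize}
In (N2) one restricts the universal Poisson deformation of $\widetilde Y$ to a general line.

\begin{Lem}\label{Lem:codim2}
Let $S$ be $\C[Y]$ or $\Str^\wedge_{Y,0}$, and let $\Lambda=\End_S(M)$ be an NCCR. Let $V\subset\Spec S$ be the set of points over $Y^0$ at which $M$ is MCM, and put $\widetilde V:=V\times_Y\widetilde Y$. Then $\widetilde M:=\pi^*M/\text{\rm torsion}$ is a vector bundle on $\widetilde V$, and
$$\Gamma(\widetilde V,\widetilde M)=M,\qquad \End(\widetilde M)=\Lambda,\qquad H^i(\widetilde V,\sEnd\widetilde M)=0\ \ (i=1,2).$$
\end{Lem}
\begin{proof}
{\it Step 1.} We show that the complement of $V$ has codimension at least $4$. By (O2), $V$ contains the regular points, and it contains all points of height at most $2$. Near a singular point over $Y^0$ the scheme $\Spec S$ is \'etale locally $D/\Gamma$, with $D$ regular. There $M$ is the sheaf of invariants of a $\Gamma$-equivariant reflexive sheaf $M'$ on $D$. It is enough to prove that $M'$ is free at each point $\p\in D^\Gamma$ of height $3$. Let $\q$ be the generic point of the component of $D^\Gamma$ through $\p$.

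The fiber of $M'$ at $\q$ contains every irreducible representation of $\Gamma$. Indeed, $\Lambda_\q$ has global dimension $2$, \cite{V1}, Lemma 4.2. So $\Hom(M_\q,F)$ is a projective $\Lambda_\q$-module for every reflexive $F$, and $F$ is a summand of a sum of copies of $M_\q$. By semicontinuity, the fiber of $M'$ at $\p$ also contains every irreducible representation.

Localize at $\p$. Then $M'$ has projective dimension at most $1$, so
$$\Ext^1(M',M')=\Ext^1(M',\Str_D)\otimes M'.$$
If $M'$ is not free, the first factor is nonzero. Passing to fibers and using the previous paragraph, we see that $\Ext^1(M',M')^\Gamma\neq0$. On the other hand, an extension of reflexive modules splits if it splits on the punctured spectrum, where $M'$ is locally free. So $\Ext^1(M',M')^\Gamma$ embeds into $H^2_\p(\End M')^\Gamma=H^2_\p(\Lambda)$. This group is zero because $\Lambda$ is MCM, a contradiction.

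{\it Step 2.} \'Etale locally on $V$, the sheaf $M$ is pulled back from a reflexive sheaf on $\C^2/\Gamma$. By the McKay correspondence, \cite{GV}, \cite{KV}, $\widetilde M$ is locally free, $\pi_*\widetilde M=M$ and $R\pi_*\sEnd\widetilde M=\Lambda$ on $V$. The lemma now follows from Step 1 and (O3).
\end{proof}

\begin{Cor}\label{Cor:graded}
If $\Str^\wedge_{Y,0}$ has an NCCR, then $\C[Y]$ has an NCCR $\End(M)$ with $M$ graded.
\end{Cor}
\begin{proof}
The Euler vector field lifts to $\widetilde V$. Since $H^1(\widetilde V,\sEnd\widetilde M)=0$, it lifts to $\widetilde M$, and so to $M$. Apply Lemma \ref{Lem:grade} and (O4).
\end{proof}

\begin{proof}[Proof of assertion (2) of Theorem \ref{Thm:term}]
Assume the contrary. By (O1) and Corollary \ref{Cor:graded}, $\C[Y]$ has an NCCR $\Lambda=\End(M)$ with $M$ graded. Then the bundle $\widetilde M$ of Lemma \ref{Lem:codim2} is $\C^\times$-equivariant. By Lemma \ref{Lem:def}, it lifts equivariantly to all infinitesimal neighborhoods of $\widetilde V$ in $\widetilde\Y$.

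Let $\Lambda_t$ be the graded limit of the endomorphism algebras of these lifts. It is a graded $\C[\Y]$-algebra without $t$-torsion, and its grading is bounded below. Since $H^1(\widetilde V,\sEnd\widetilde M)=0$, we have $\Lambda_t/t\Lambda_t=\Lambda$. So $\Lambda_t$ is finite and MCM over the normal Gorenstein ring $\C[\Y]$ and has finite global dimension. Its non-Azumaya locus is a cone that meets the divisor $Y$ only in singular points of $Y$. So this locus has codimension at least $2$, and $\Lambda_t$ is a twisted NCCR of $\C[\Y]$.

By (N2), the fibers of $\widetilde\Y$ over $t\neq0$ have $DE$-points. Hence $\Y$ has a $DE$-point. This contradicts assertion (1).
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Gr}}
Put $Y:=\operatorname{Gr}^{\overline\lambda}_\mu$. Suppose first that $Y$ has a projective symplectic resolution. By \cite{Ka}, the resolution carries a tilting generator over an \'etale neighborhood of the vertex. Its endomorphism algebra is an NCCR, \cite{V2}. So $\C[Y]$ has an NCCR by Corollary \ref{Cor:graded}.

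Now suppose that there is no such resolution. Write $\lambda=\lambda_1+\cdots+\lambda_k$ with all $\lambda_i$ fundamental. Consider the convolution map
$$\operatorname{Gr}^{\overline\lambda_1}\widetilde\times\cdots\widetilde\times\operatorname{Gr}^{\overline\lambda_k}\to\operatorname{Gr}^{\overline\lambda}.$$
By \cite{KWWY}, Section 2, the preimage $\widetilde Y$ of $Y$ is a $\mathbb Q$-factorial terminalization of $Y$. By our assumption it is singular.

The product of $\widetilde Y$ with an affine space is an open subset of the convolution variety, and the latter is locally the product of the varieties $\operatorname{Gr}^{\overline\lambda_i}$. This open subset meets the singular locus, and so contains a general point of one of its components. At such a point exactly one factor is singular. So $\widetilde Y$ has a point that is smoothly equivalent to $\operatorname{Gr}^{\overline\lambda_i}$ at a point of $\operatorname{Gr}^\nu$, where $\nu$ is a maximal dominant coweight smaller than $\lambda_i$.

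In the simply laced case there are two possibilities for such a pair, \cite{St}, \cite{MOV}.
\begin{itemize}
\item The difference $\lambda_i-\nu$ is a simple coroot $\alpha^\vee$. Then $\langle\lambda_i,\alpha\rangle\geqslant2$, which is impossible for a fundamental coweight.
\item The difference is the highest coroot of a connected subdiagram $I$, and $\nu$ is orthogonal to the roots of $I$. Then the singularity is smoothly equivalent to the closure of the minimal nilpotent orbit of type $I$.
\end{itemize}
In the second case $I$ cannot be of type $A$, since then $\sum_{\alpha\in I}\langle\lambda_i,\alpha\rangle=2$. So $\widetilde Y$ has a $DE$-point, and Theorem \ref{Thm:term} shows that $\C[Y]$ has no NCCR. \qed

\end{document}
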